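\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{remarks}[thm]{Remarks}
\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\S{\mathcal S}\def\F{\mathcal F}\def\G{\mathcal G}\def\M{\mathcal M}
\def\al{\alpha}\def\la{\lambda}\def\si{\sigma}\def\ep{\varepsilon}
\def\om{\omega}\def\p{\partial}

\title[Homoclinic bifurcation for arbitrary metrics]{Homoclinic bifurcation in
Morse-Novikov theory for arbitrary metrics, a trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laudenbach and Moraga Ferr\'andiz computed the change of the Morse-Novikov complex
at a simple homoclinic orbit, and found a doubling of this orbit, for gradients which
are linear with eigenvalues $\pm1$ near the zeroes. We remove this hypothesis. Their
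character function extends to all Riemannian metrics and its sign gives the same
crossing formulas. With no genericity assumption, we then determine the integers $k$
for which a simple homoclinic orbit is approached by homoclinic orbits turning $k$ times
around it. They form the set $\{1\}$, the set $\{1,2\}$, or the set of all positive
integers, according to an explicit criterion. Finally, in the original setting, we show
that higher multiples appear exactly on the stratum which the doubling theorem leaves aside.
\end{abstract}
\maketitle

\section{Introduction}

\begin{para}{\sc Setup.}
Let $M$ be a closed $n$-manifold and $\al$ a closed non-exact one-form with
non-degenerate zeroes. An \emph{$\al$-gradient} is the descending gradient of $\al$ for
some Riemannian metric. These vector fields form a convex set $\G_\al$, which we endow
with the $C^\infty$-topology. The \emph{$\al$-length} of a path is $-\int\al$. If the Morse
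indices satisfy $i(q)=i(p)-1$, the \emph{incidence} $n(p,q)$ is the signed sum of the homotopy
classes of the orbits from $p$ to $q$. The incidences are the coefficients of the
Morse-Novikov differential. An equality \emph{modulo $L$} concerns only the classes of
$\al$-length less than $L$.

A homoclinic orbit $\ell$ at a zero $p$ is \emph{simple} if $TW^u(p)+TW^s(p)$ has
codimension one along $\ell$. For $g\in\pi_1(M,p)$, let $\S_g\subset\G_\al$ consist of the
gradients which have exactly one homoclinic orbit $\ell$ in the class $g$, this orbit being
simple, and no broken one. Such a gradient is \emph{almost Kupka-Smale} if all its other
orbits joining zeroes are transverse intersections.
\end{para}

\begin{para}{\sc The adapted case.}
Laudenbach and Moraga Ferr\'andiz \cite{LM} work in the space $\F_\al\subset\G_\al$ of
\emph{adapted} gradients. These have a fixed germ at each zero, linear with eigenvalues
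$\pm1$ in Morse coordinates. On $\S_g\cap\F_\al$ they define a character
$\chi=\om_\phi+\eta\,\om_\psi$ from two latitudes $\om_\phi,\om_\psi$ and a factor $\eta>0$.
They prove that a positive crossing of $\S_g$ multiplies $n(p,q)$ by $1+g$ where $\chi<0$,
and by $1+g+g^2+\cdots$ where $\chi>0$. Put $\S_g^0=\{\chi=0\}$ and
$\S_g^{0,0}=\{\om_\phi=\om_\psi=0\}$, both inside $\F_\al$. Their doubling theorem says that
$\S_g^0\smallsetminus\S_g^{0,0}$ is a boundary of $\S_{g^2}$. In the remarks which close their
introduction, they expect that no such character exists for other gradients and that these
theorems are then lost. We show that the character, the formulas and the doubling all persist.
\end{para}

\begin{para}{\sc The character of an arbitrary gradient.}\label{char}
Let $X\in\G_\al$ have a simple homoclinic orbit $\ell$ at a zero $p$ of index $i$. The operator
$DX(p)$ is self-adjoint. Write its eigenvalues, with multiplicity, as
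\[
-\mu_{n-i}\le\dots\le-\mu_1<0<\la_1\le\dots\le\la_i ,
\]
with $\la_2=\infty$ if $i=1$ and $\mu_2=\infty$ if $i=n-1$. Let $E^u$ and $E^s$ be the eigenspaces
of $\la_1$ and $-\mu_1$.

Let $\gamma(t)$ parametrize $\ell$ by the flow. Up to a constant factor, there is one
flow-invariant covector $\theta(t)$ along $\ell$ with kernel $TW^u+TW^s$. To fix its sign, orient
$W^u$, which co-orients $W^s$, and take a positive basis $(X,w_2,\dots,w_i)$ of $TW^u$. We require
$\theta(v)>0$ when $(v,w_2,\dots,w_i)$ co-orients $W^s$ positively. A transverse crossing of $\S_g$
is \emph{positive} if $W^u$ moves, relative to $W^s$, towards $\theta>0$. This is the convention
of \cite{LM}. In a chart centered at $p$, the following limits exist (see \ref{ident}):
\begin{align*}
\gamma^u&=\lim_{t\to-\infty}e^{-\la_1t}\gamma(t)\in E^u,&
\theta^u&=\lim_{t\to+\infty}e^{\la_1t}\theta(t)|_{E^u},\\
\gamma^s&=\lim_{t\to+\infty}e^{\mu_1t}\gamma(t)\in E^s,&
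\theta^s&=\lim_{t\to-\infty}e^{-\mu_1t}\theta(t)|_{E^s}.
\end{align*}
Set $a=\theta^u(\gamma^u)$ and $b=\theta^s(\gamma^s)$. The \emph{character}, defined up to a positive
factor, is
\[
\chi(X)=\begin{cases}a&\text{if }\la_1<\mu_1,\\ a+b&\text{if }\la_1=\mu_1,\\ b&\text{if }\la_1>\mu_1.\end{cases}
\]
For an adapted gradient, $(a,b)$ is a positive multiple of $(\om_\phi,\eta\,\om_\psi)$.
\end{para}

\begin{thm}\label{thmA}
Let $(X_s)$ be a smooth path in $\G_\al$ which crosses $\S_g$ positively at an almost Kupka-Smale
gradient $X_0$ with $\chi(X_0)\ne0$. Put
\[
f=1+g\quad\text{if }\chi(X_0)<0,\qquad f=1+g+g^2+\cdots\quad\text{if }\chi(X_0)>0 .
\]
For every $L>0$ and all sufficiently small $s\neq0$, the incidences of $X_s$ modulo $L$ are defined,
as intersection numbers, and depend only on the sign $\pm$ of $s$. They satisfy
\[
n(p,q)^+=f\cdot n(p,q)^-,\qquad n(q',p)^+=n(q',p)^-\cdot f^{-1}\qquad({\rm mod.}\ L).
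\]
The incidences which do not involve $p$ are unchanged.
\end{thm}

The eigenvalues may be multiple or resonant, and they may vary with $s$.

\begin{para}{\sc Multiplicities.}
Call $k\ge1$ a \emph{multiplicity} of $(X,\ell)$ if there are gradients $X_m\to X$ with homoclinic
orbits of class $g^k$ whose closures converge to $\ell\cup\{p\}$. Let $\M(X)$ be the set of
multiplicities. If $k\in\M(X)$ then $X$ adheres to $\S_{g^k}$, and the converse holds when $X$ is
almost Kupka-Smale (see \ref{hol}).

Say that the unstable side is \emph{regular} if $\la_1<\la_2$ and $a\ne0$, and that the stable side
is \emph{regular} if $\mu_1<\mu_2$ and $b\neq0$. Set
\[
\la^*=\begin{cases}\la_2&\text{if }\theta^u\ne0,\\ \min(\la_2,2\la_1)&\text{if }\theta^u=0,\end{cases}
\qquad
\mu^*=\begin{cases}\mu_2&\text{if }\theta^s\ne0,\\ \min(\mu_2,2\mu_1)&\text{if }\theta^s=0.\end{cases}
\]
We call $X$ \emph{tame} if the unstable side is regular and $\la_1<\mu^*$, or if the stable side is
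regular and $\mu_1<\la^*$. We call $X$ \emph{rigid} in the following three tame cases:
\begin{itemize}
\item $\la_1<\mu_1$ and the unstable side is regular;
\item $\mu_1<\la_1$ and the stable side is regular;
\item $\la_1=\mu_1$, both sides are regular and $ab>0$.
\end{itemize}
\end{para}

\begin{thm}\label{thmB}
For every simple homoclinic orbit of every $X\in\G_\al$,
\[
\M(X)=\begin{cases}\{1\}&\text{if $X$ is rigid},\\ \{1,2\}&\text{if $X$ is tame and not rigid},\\
\{1,2,3,\dots\}&\text{if $X$ is not tame}.\end{cases}
\]
In the first two cases, one neighborhood of $X$ and one neighborhood of $\ell\cup\{p\}$ exclude all
the other values of $k$ at once.
\end{thm}

Thus an orbit which can be tripled can be multiplied by every integer. When $n>2$, an adapted
gradient is never tame. So every point of $\S_g\cap\F_\al$ adheres to every $\S_{g^k}$ in $\G_\al$.

\begin{para}{\sc Back to adapted gradients.}
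For $X\in\S_g\cap\F_\al$, define $\M^r_{\F}(X)$ like $\M(X)$, but with $X_m\in\F_\al$ converging to
$X$ in the $C^r$-topology. The next theorem covers the stratum $\S_g^{0,0}$.
\end{para}

\begin{thm}\label{thmC}
Let $X\in\S_g\cap\F_\al$.
\begin{enumerate}
\item For $1\le r\le\infty$, the set $\M^r_\F(X)$ is $\{1\}$ if $X\notin\S_g^0$, and is $\{1,2\}$ if
$X\in\S_g^0\smallsetminus\S_g^{0,0}$.
\item If $X\in\S_g^{0,0}$, then $\M^1_\F(X)$ contains every positive integer.
\item If $X\in\S_g^{0,0}$, then $\M^\infty_\F(X)$ contains every prime $k$ with
$2^{k-1}\not\equiv1\pmod{k^2}$.
\end{enumerate}
In particular, tripling occurs in $\F_\al$ exactly along $\S_g^{0,0}$.
\end{thm}

\begin{remarks}${}$

\noindent 1) Hutchings \cite{Hu} showed that a homoclinic bifurcation multiplies the torsion by a
series $1\pm g+\cdots$, and suggested the form $(1\pm g)^{\pm1}$; see also \cite[\S1.2.1]{Lee}. For
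the abelian torsion at a generic crossing, this form follows from his invariance theorem and
Shilnikov's theorem \cite{Sh}. Theorem \ref{thmA} concerns the incidences themselves and covers the
generic and the adapted spectra together. Its proof borrows Hutchings' idea of perturbing
non-equivariantly in a covering.

\noindent 2) The non-degenerate cases of Theorem \ref{thmB} in codimension one and two are classical:
the generic loop \cite{Sh}, the resonance $\la_1=\mu_1$ \cite{CDF}, the inclination flip
\cite{KKO,HKK} and the orbit flip \cite{Sa}; see the survey \cite{HS}. The thresholds $\la^*,\mu^*$
come from these works. Several cases of codimension three are studied in \cite{HK,LDL}. What
Theorem \ref{thmB} adds is a criterion with no non-degeneracy condition. It includes multiple
eigenvalues, the thresholds themselves, and any number of simultaneous flips and resonances. Our
equations follow the methods of Shilnikov, Deng \cite{De} and Lin \cite{Lin}.

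\noindent 3) Item (3) of Theorem \ref{thmC} applies to every prime below $1093$. We have not been
able to decide whether item (2) holds in the $C^\infty$-topology.
\end{remarks}

\section{Passage, holonomy and character}

We fix $X_0$ with a simple homoclinic orbit $\ell$, and $X$ denotes a gradient close to $X_0$.
Unless $X$ is indicated, $\la_j$ and $\mu_j$ refer to $X_0$. Reversing time exchanges the two sides.

\subsection{\sc Passage near the zero.}
Choose coordinates $(x,y)\in\R^i\times\R^{n-i}$ which straighten the local invariant manifolds
of $X$ and depend continuously on $X$. Then $X$ reads
\begin{equation}\label{ode}
\dot x=A^ux+F(x,y),\qquad \dot y=-A^sy+N(x,y),
\end{equation}
where $F(0,y)=0$, $N(x,0)=0$, $DF(0)=0$ and $DN(0)=0$. The matrices $A^u,A^s$ depend smoothly on
$DX(p)$. After a homothety, the chart is $\{|x|,|y|\le3\}$ and $F,N$ are as $C^2$-small as we wish.
We keep the names $E^u,E^s$ for the spectral subspaces which continue those of $X_0$.

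For $T>0$ and $|\phi|,|\psi|\le2$, a unique orbit segment in the chart satisfies $y(0)=\psi$ and
$x(T)=\phi$. Write
\[
x(0)=U(T,\phi,\psi),\qquad y(T)=V(T,\phi,\psi).
\]
Let $\mu'$ be the least $\mu_j>\mu_1$, or $\infty$ if there is none. The symbol $O_2$ denotes a
bound which also holds for the derivatives of order at most two, uniformly in $X$. The next lemma,
a form of Deng's exponential expansion \cite{De}, is proved in Appendix \ref{app}.

\begin{lemma}\label{key}
Fix $\rho<\min(\mu',2\mu_1,\mu_1+\la_1)$ and $\rho'<\min(\mu',\mu_1+\la_1)$, both larger than
$\mu_1$. If the chart is small enough, there are smooth maps $h^s(\psi)\in E^s$ and
$J^s(\phi)\in{\rm Hom}(E^s,\R^{n-i})$ such that
\begin{equation}\label{exp}
V=J^s(\phi)\,e^{-TA^s}h^s(\psi)+O_2(e^{-\rho T}),\qquad V|_{\{h^s=0\}}=O_2(e^{-\rho'T}).
\end{equation}
They depend continuously on $X$, and are $C^1$-close to the spectral projection and to the inclusion
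respectively. The symmetric statement holds for $U$, with maps $h^u(\phi)$ and $J^u(\psi)$.
\end{lemma}

\subsection{\sc Holonomy.}\label{hol}
The holonomy along $\ell$ sends a point $(\phi,y)$ of the exit section $\{|x|=1\}$ to a point
$(x,\psi)$ of the entry section $\{|y|=1\}$. Simplicity of $\ell$ means that $(x,y)$ immerses the
graph of this map in $\R^n$. So, near $\ell$, the graph is given by
\begin{equation}\label{graph}
G(x,y)=\si,\qquad \phi=\Phi(x,y),\qquad\psi=\Psi(x,y).
\end{equation}
Here $G,\Phi,\Psi$ are smooth near $0\in\R^n$, the last two with values in the unit spheres,
$G(0)=0$ and $\si\in\R$. These data depend continuously on $X$, and $\si(X_0)=0$. Put
\[
\bar\phi=\Phi(0),\qquad\bar\psi=\Psi(0),\qquad dG_0(x,y)=\nu^+(x)-\nu^-(y).
\]
Since $\theta$ is invariant, we may normalize $G$ so that, for $X_0$, the forms $\nu^+$ and $\nu^-$
are the values of $\theta$ at the entry and exit points of $\ell$.

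\emph{Every small perturbation of the data \eqref{graph} near the origin is realized by a small
perturbation of the gradient, supported away from the zeroes.} This holds in each $C^r$-topology,
$r\ge1$. Indeed, after a cut-off the perturbed data describe the graph of a diffeomorphism close to
the holonomy. One inserts a small isotopy in a flow box along $\ell$. The new field still satisfies
$\al(X)<0$ in this box, so it is a gradient.

We shall use the standard compactness property: connecting orbits of bounded $\al$-length of a
converging sequence of gradients subconverge to a broken orbit. It shows that $\S_g=\{\si=0\}$ near
a point $X_0\in\S_g$. A crossing is positive when $\frac d{ds}\si(X_s)>0$.

If $X_0$ is almost Kupka-Smale, all connecting orbits other than $\ell$ lower the index, so the only
broken orbit of class $g^k$ is $\ell^k$. Hence $X_0\in\overline{\S_{g^k}}$ implies $k\in\M(X_0)$.
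In the other direction, any homoclinic orbit can be made simple by perturbing the linear holonomy
along it. The Kupka-Smale argument \cite{Pe}, with perturbations supported off this orbit, then makes
all other connecting orbits transverse. So $k\in\M(X_0)$ always implies $X_0\in\overline{\S_{g^k}}$.

\subsection{\sc The character in coordinates.}\label{ident}
Let $t^-$ and $t^+$ be the exit and entry times of $\gamma$. For $X_0$, the definitions \eqref{hJ} of
$h^s$ and $J^s$, together with \eqref{yz}, show that the limits $\gamma^s,\theta^s$ exist and that
\[
h^s(\bar\psi)=e^{-\mu_1t^+}\gamma^s,\qquad \nu^-\circ J^s(\bar\phi)=e^{\mu_1t^-}\theta^s .
\]
The unstable side is symmetric. Hence, up to positive factors which coincide when $\la_1=\mu_1$,
\begin{equation}\label{ab}
a=\nu^+\bigl(J^u(\bar\psi)h^u(\bar\phi)\bigr),\qquad b=\nu^-\bigl(J^s(\bar\phi)h^s(\bar\psi)\bigr).
\end{equation}
From now on we use this normalization.

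For an adapted gradient we use the linear chart. Then $U=e^{-T}\phi$, $V=e^{-T}\psi$,
$a=\nu^+(\bar\phi)$ and $b=\nu^-(\bar\psi)$. In the notation of \cite[\S2]{LM} one can take
$\theta=dv$, so that $\nu^+=\langle\nu_\phi,\cdot\rangle$ and $\nu^-=\eta\langle\nu_\psi,\cdot\rangle$.
This gives $(a,b)=(\om_\phi,\eta\,\om_\psi)$, as announced in \ref{char}.

\subsection{\sc Equations of a multiple orbit.}
A homoclinic orbit of class $g^k$ close to $\ell\cup\{p\}$ makes $k$ excursions along $\ell$,
separated by $k-1$ passages near $p$. The $j$-th passage goes from $(x_j,\psi_j)$ to $(\phi_j,y_j)$
in a long time $T_j$. With $y_0=0$ and $x_k=0$, such orbits are the solutions of
\begin{gather}
\begin{aligned}
x_j&=U(T_j,\phi_j,\psi_j),&\quad y_j&=V(T_j,\phi_j,\psi_j),\\
\phi_j&=\Phi(x_{j+1},y_j),&\psi_j&=\Psi(x_j,y_{j-1})
\end{aligned}\qquad(1\le j<k),\label{pass}\\
G(x_j,y_{j-1})=\si\qquad(1\le j\le k).\label{bif}
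\end{gather}
Given large times $T_j$, the contraction principle yields a unique small solution of \eqref{pass},
continuous in the $T_j$ and in $X$. It does not involve $G$ or $\si$.

\section{Crossing the stratum. Proof of Theorem \ref{thmA}}

In the universal cover, the lifts of $\ell$ can be crossed one after the other. We show that the
sign of $\chi$ selects an order in which no multiple orbit is met.

\begin{lemma}\label{comb}
Let $a'+b'>0$ and $k\geq 2$. Let $r_0=r_k=0$ and $r_1,\dots,r_{k-1}\ge0$. If the sequence
$\si_j=a'r_j-b'r_{j-1}$, $1\le j\le k$, is non-decreasing, then all $r_j$ vanish. The same conclusion
holds if $a'+b'<0$ and the sequence is non-increasing.
\end{lemma}

\begin{proof}
The second statement follows from the first by changing signs. Replacing $(r_j,\si_j)$ with
$(r_{k-j},-\si_{k+1-j})$ exchanges $a'$ and $b'$. So we may assume $a'\ge b'$, and then $a'>0$.

Suppose $b'\ge0$ and $r\ne0$. At the last index $j$ where $r_j$ is maximal,
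\[
\si_{j+1}-\si_j=a'(r_{j+1}-r_j)-b'(r_j-r_{j-1})<0,
\]
a contradiction. Suppose $b'<0$. Then all $\si_j\ge0$, and
$a'r_{k-1}\le\si_{k-1}\le\si_k=|b'|r_{k-1}$. As $a'>|b'|$, we get $\si_k=0$. Hence all $\si_j$ and all
$r_j$ vanish.
\end{proof}

\subsection{\sc A staircase path.}
Let $\tilde\ell_j$, $j\in\Z$, be consecutive lifts of $\ell$ to the universal cover, going from
$\tilde p_{j-1}$ to $\tilde p_j$. Fix a lift $\tilde q$ of $q$. The signed number
$n(\tilde p_j,\tilde q)$ of orbits from $\tilde p_j$ to $\tilde q$ is the coefficient in $g^jn(p,q)$ of
the class of paths from $\tilde p_0$ to $\tilde q$. It is defined as an intersection number, and is
locally constant, as long as there is no broken orbit from $\tilde p_j$ to $\tilde q$. By compactness,
only finitely many lifts $\tilde q$ matter modulo $L$, so we treat one of them. Choose $K$ such that
$\tilde p_K$ lies below $\tilde q$ for a primitive of $\al$.

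Let $Z$ be a vector field supported in a flow box along $\ell$, with $\p_t\si(X_0+tZ)\ne0$. Let $Z_j$
be its lift to the box along $\tilde\ell_j$ only. For the field
\[
Y=\widetilde X_s+\sum_{j=1}^Kt_jZ_j,
\]
the holonomy along $\tilde\ell_j$ is that of $X_s+t_jZ$. Put $\si_j=\si(X_s+t_jZ)$.

Fix a small $\ep>0$ and let $s$ run through $[-\ep,\ep]$. By the implicit function theorem, we can
choose $t_j(s)=O(\ep)$, vanishing at both ends, so that the $\si_j$ increase from $\si(X_{-\ep})$ to
$\si(X_\ep)$ one at a time. We raise them in the order $K,\dots,1$ if $\chi>0$, and in the order
$1,\dots,K$ if $\chi<0$. At every moment, the sequence $(\si_j)$ is non-decreasing in the first case
and non-increasing in the second. Moreover $|\si_j|\ge c\ep$ for all $j$ but at most one, with a
constant $c>0$.

\begin{lemma}\label{nomult}
If $\ep$ is small, no field of this path has an orbit from $\tilde p_l$ to $\tilde p_{l+k}$ with
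$k\ge2$ and $0\le l\le K-k$.
\end{lemma}

\begin{proof}
Suppose there are such orbits for a sequence $\ep\to0$. We may assume that $k$ and $l$ are fixed, and
shift the indices so that $l=0$. The orbits converge to $\tilde\ell_1\cdots\tilde\ell_k$. So they
satisfy \eqref{pass} and \eqref{bif}, each excursion having its own data \eqref{graph}, and
$T_j\to\infty$.

Put $\kappa=\min(\la_1,\mu_1)$ and $r_j=e^{-\kappa T_j}$. On $E^u$ we have $A^u=\la_1+O(\ep)$, hence
\[
e^{-T_jA^u}=e^{-\la_1T_j}+O(\ep T_je^{-\la_1T_j/2})=e^{-\la_1T_j}+o(\ep),
\]
and similarly on $E^s$. Lemma \ref{key} and \eqref{ab} turn \eqref{bif} into
\[
\si_j=a'r_j-b'r_{j-1}+o(\delta),\qquad \delta=\ep+\max_j r_j,\qquad r_0=r_k=0 .
\]
Here $a'=a$ if $\la_1=\kappa$ and $a'=0$ otherwise, and $b'$ is defined likewise. Thus $a'+b'=\chi$.
Divide by $\delta$ and pass to a subsequential limit. Lemma \ref{comb} gives $r_j=o(\delta)$ for all
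$j$. Then $\delta\sim\ep$ and all $\si_j$ are $o(\ep)$. This is impossible, since $k\ge2$.
\end{proof}

\subsection{\sc End of the proof.}
A broken orbit of $\widetilde X_0$ from $\tilde p_l$ to $\tilde q$ consists of consecutive lifts of
$\ell$ followed by one orbit which lowers the index. Hence, for small $\ep$, an orbit of $Y$ from
$\tilde p_l$ to $\tilde q$ can break only at the points $\tilde p_j$. By Lemma \ref{nomult}, this
happens only when some $\si_j$ vanishes, and then $l=j-1$ and the only break is at $\tilde p_j$.
In particular, $\widetilde X_{\pm\ep}$ has no such broken orbit for any small $\ep$. So the numbers
$n_j^\pm=n(\tilde p_j,\tilde q)$ of these fields are defined and independent of $\ep$.

When $\si_j$ crosses $0$ there is an ordinary handle slide (compare \cite[\S7]{Mi}). It adds
$n(\tilde p_j,\tilde q)$ to $n(\tilde p_{j-1},\tilde q)$. To check the sign, follow the disc
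$\{G(x,0)=\si_j\}$ of $W^u(\tilde p_{j-1})$ past $\tilde p_j$. By the convention of \ref{char}, it
covers one hemisphere of the unstable sphere of $\tilde p_j$ negatively before the crossing, and the
other one positively afterwards.

If $\chi<0$, the slide of $\tilde p_{j-1}$ over $\tilde p_j$ comes before that of $\tilde p_j$ over
$\tilde p_{j+1}$. If $\chi>0$, it comes after. Therefore
\[
n_{j-1}^+=n_{j-1}^-+n_j^-\quad(\chi<0),\qquad n_{j-1}^+=n_{j-1}^-+n_j^+\quad(\chi>0).
\]
Since $n_K^\pm=0$, this is the first formula of the theorem.

For $n(q',p)$, number the lifts so that $\tilde p_0$ lies above $\tilde q'$ and $\tilde p_K$ is the lift
under consideration. The same slide subtracts $n(\tilde q',\tilde p_{j-1})$ from
$n'_j=n(\tilde q',\tilde p_j)$. So ${n'_j}^+={n'_j}^--{n'_{j-1}}^{\!\!+}$ if $\chi<0$, and
${n'_j}^+={n'_j}^--{n'_{j-1}}^{\!\!-}$ if $\chi>0$. This is the second formula. Finally, $X_0$ has no
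broken orbit between two zeroes of consecutive indices which are both different from $p$. So their
incidence is unchanged. \qed

\section{The trichotomy. Proof of Theorem \ref{thmB}}

\subsection{\sc Tame gradients have no higher multiples.}

\begin{prop}\label{tame}
Let $X_0$ be tame. Consider a sequence $X\to X_0$ with homoclinic orbits of class $g^k$ converging to
$\ell\cup\{p\}$, where $k\ge2$ may vary along the sequence. Then $X_0$ is not rigid, and $k=2$ eventually.
\end{prop}

\begin{proof}
After reversing time and changing the sign of $G$ and $\si$, we may assume $\la_1<\la_2$, $a>0$ and
$\la_1<\mu^*$. We pass to subsequences freely. All estimates are uniform in $j$ and $k$. Put
\[
u=e^{-\la_1(X)T},\qquad W=-G(0,V),\qquad m=\max_j u_j\longrightarrow0 ,
\]
where $u_j,w_j$ are the values of $u,W$ at the $j$-th passage, and $u_k=w_0=0$. By Lemma \ref{key},
for some $\delta>0$,
\begin{equation}\label{Uexp}
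U=u\,J^u(\psi)h^u(\phi)+O_2(u^{1+\delta}).
\end{equation}
So \eqref{bif} reads
\begin{equation}\label{uw}
(a+o(1))\,u_j-w_{j-1}=\si\qquad(1\le j\le k).
\end{equation}
It is impossible that all $w_j$ are $o(m)$: the last equation would give $\si=o(m)$, and the others
would give $m=o(m)$. This excludes the case $\la_1<\mu_1$, in which $V=o(u)$. By symmetry it also
excludes the case where $\mu_1<\la_1$ and the stable side is regular.

Now $\mu_1\le\la_1<\mu^*\le\mu_2$. So $E^s$ is a line, which we identify with $\R$. Two cases remain:
\begin{itemize}
\item[(i)] $\la_1<2\mu_1$;
\item[(ii)] $\la_1\ge2\mu_1$. Here $\theta^s\ne0$ by the definition of $\mu^*$. Since the stable side
is not regular, $h^s(\bar\psi)=0$ for $X_0$.
\end{itemize}

\smallskip\noindent{\bf 1. Expansion of $W$.}
Let $\beta=\mu_1(X)/\la_1(X)$, which tends to $\mu_1/\la_1\le1$. After decreasing $\delta$, we have
\begin{equation}\label{Vexp}
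V=u^\beta h^s(\psi)\bigl(J^s(\phi)+R\bigr)+O(u^{1+\delta}),
\end{equation}
where $R=0$ in case (i), $R=o(1)$ in case (ii), and the bounds also hold for first derivatives. In
case (i), take $\rho>\la_1$ in \eqref{exp}. In case (ii), take $\rho'>\la_1$ and use $h^s$ as one of
the coordinates of $\psi$. The first remainder in \eqref{exp} is then the sum of $V|_{\{h^s=0\}}$ and
of the product of $h^s$ with a function which is $O(e^{-\rho T})$ in the $C^1$ norm.

Let $b(X)$ be given by \eqref{ab} and put $B=b(X)m^\beta$. Set $\eta=m+m^\beta$ in case (i) and
$\eta=m+|B|$ in case (ii). As $\lim\beta>1/2$ in case (i), in both cases
\begin{equation}\label{eta}
m^\beta\eta+\eta^2=o(m+|B|).
\end{equation}
We claim that $|x_j|+|y_j|=O(\eta)$. This is clear in case (i). In case (ii) we have
$h^s(\bar\psi)=O(|b(X)|)$, so \eqref{pass} and \eqref{Vexp} give
\[
\max|y_j|\le Cm^\beta\bigl(|b(X)|+m+\max|y_j|\bigr)+Cm,
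\]
which proves the claim.

On the convex hull of the points $(T_j,\phi_j,\psi_j)$ we thus have $u\le m$ and
$(\phi,\psi)=(\bar\phi,\bar\psi)+O(\eta)$. Also $u^{1+\delta}\le m^{1+\delta}(u/m)^\beta$. Since
$W=\nu^-(V)+O(|V|^2)$, and similarly for $\p_TW$, formulas \eqref{Vexp} and \eqref{eta} give on this hull
\begin{gather}
|V|+|\p_TV|=O(\eta)\,(u/m)^\beta,\qquad |\p_{\phi,\psi}V|+|\p_{\phi,\psi}W|=O(m^\beta),\label{V1}\\
W\ \text{ and }\ -\mu_1^{-1}\p_TW\ \text{ are both }\ \bigl(B+o(m+|B|)\bigr)(u/m)^\beta.\label{W1}
\end{gather}

\smallskip\noindent{\bf 2. The first and the last passage have the same size.}
As the $w_j$ are not all $o(m)$, we have $m=O(|B|)$. So $w_j\sim B(u_j/m)^\beta$. The first and last
equations \eqref{uw} give $\si\sim au_1>0$ and $w_{k-1}=-\si$. Hence $B<0$ and all $w_j\le0$. Then
\eqref{uw} gives $u_j\le(1+o(1))u_1$. For $j=2$ it gives $|w_1|\le\si=|w_{k-1}|$, that is,
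$u_1\le(1+o(1))u_{k-1}$. Therefore
\begin{equation}\label{size}
u_1\sim u_{k-1}\sim m,\qquad B\sim-am .
\end{equation}
In particular $b\le0$ at $X_0$. This excludes the third rigid case, so $X_0$ is not rigid.

\smallskip\noindent{\bf 3. Comparison of these two passages.}
Assume $k\ge3$. Let $\Delta$ denote the value at passage $k-1$ minus the value at passage $1$. Put
\[
t=\Delta T,\qquad D=|\Delta\phi|+|\Delta\psi|,\qquad \om=u_2+|w_{k-2}|+m|t|>0 .
\]
By \eqref{V1} and \eqref{W1}, $|y_{k-2}|=O(\eta/m)\,|w_{k-2}|$. From \eqref{pass}, \eqref{Uexp} and
\eqref{V1} we get
\begin{gather*}
D\le C\bigl(|\Delta x|+|\Delta y|+u_2+|y_{k-2}|\bigr),\\
|\Delta x|\le Cm(|t|+D),\qquad|\Delta y|\le C(\eta|t|+m^\beta D).
\end{gather*}
Hence $D=O(\eta\om/m)$. By \eqref{eta} and \eqref{size}, the quantities $mD$, $m^\beta D$ and
$m|y_{k-2}|$ are $o(\om)$.

On the segment joining the data of the two passages, $u\sim m$. Now \eqref{bif} and \eqref{Uexp} give
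\begin{align*}
0=G(x_{k-1},y_{k-2})-G(x_1,0)&=G(x_{k-1},0)-G(x_1,0)-w_{k-2}+O(m|y_{k-2}|)\\
&=-\la_1amt+|w_{k-2}|+o(\om).
\end{align*}
On the other hand, \eqref{uw} for $j=2$ and $j=k$ gives $\Delta w=-(a+o(1))u_2$, while
\eqref{V1}--\eqref{size} give $\Delta w=\mu_1amt+o(\om)$. Thus
\[
\la_1a\,mt=|w_{k-2}|+o(\om),\qquad \mu_1\,mt=-u_2+o(\om).
\]
The two main terms on the right have opposite signs. So $u_2$, $w_{k-2}$ and $mt$ are all $o(\om)$,
which contradicts $\om>0$.
\end{proof}

\subsection{\sc Doubling.}\label{doubling}
Let $X_0$ be tame and not rigid. As above, we may assume that $\la_1,\mu_1$ are simple, $a\ne0$ and
$\mu_1\le\la_1$. Arbitrarily close to $X_0$ there are gradients $X^\pm$ with $\si=0$ and $\pm\chi>0$.
Indeed, when $b=0$ we can give it either sign by moving $\bar\psi$ and $\nu^-$ in \eqref{ab}. If
$\mu_1<\la_1$, then $\chi=b=0$ and this suffices. If $\mu_1=\la_1$, then $ab\le0$. We first arrange
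$ab<0$, then change the metric at $p$ to move $\la_1$ to either side of $\mu_1$, and restore $\si=0$.

For $X$ on the segment $[X^-,X^+]$, solve \eqref{pass} with $k=2$ and a large time $T$. Put
$d(X)=G(x_1,0)-G(0,y_1)$. By Lemma \ref{key},
\[
d(X^\pm)=e^{-\kappa^\pm T}\bigl(\chi(X^\pm)+o(1)\bigr),\qquad\kappa^\pm=\min\bigl(\la_1(X^\pm),\mu_1(X^\pm)\bigr).
\]
So $d$ vanishes at some $X$ of the segment. Replacing $\si(X)$ with the small number $G(x_1,0)$ solves
\eqref{bif}. Hence $2\in\M(X_0)$.

\subsection{\sc Non-tame gradients have all multiples.}
Let $X_0$ be non-tame and fix $k\ge2$. By a diagonal argument, it suffices to prove $k\in\M(X)$ for
gradients $X$ with $\si(X)=0$ arbitrarily close to $X_0$.

\smallskip\noindent{\bf 1. Reduction to a linear germ.}
If both sides were regular, with $\la_1\le\mu_1$ say, then $\la_1<\mu_2=\mu^*$ and $X_0$ would be tame.
So we may assume that the unstable side is not regular. Then either the stable side is not regular,
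or $\la^*\le\mu_1$.

Label a regular side R. Label a non-regular side I (inclination flip) if its first eigenvalue is
simple and its covector $\theta^u$ or $\theta^s$ vanishes. Label it O (orbit flip) otherwise. On a
side labelled O, either the vector $\gamma^u$ or $\gamma^s$ vanishes, or the first eigenvalue is
multiple. So there is an orthonormal eigenbasis whose first vector on that side is orthogonal to
$\gamma^u$, respectively $\gamma^s$. We write components in this basis with upper indices.

Rescale the metric near $p$ slightly along the basis vectors. We can make the eigenvalues linearly
independent over $\mathbb Q$, with strictly increasing sequences $(\la_j)$ and $(\mu_j)$ in the order
of the basis. If the stable label is R, we also arrange $\la_2<\mu_1$ for the unstable label O, and
$\min(\la_2,2\la_1)<\mu_1$ for the unstable label I.

For $X_0$, the first component of $h^u(\bar\phi)$ vanishes if the unstable label is O, and
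$\nu^+\circ J^u(\bar\psi)$ vanishes if it is I. The stable side is similar. These quantities are
continuous in $X$. By the last assertions of Lemma \ref{key}, they vanish regularly as functions of
$\bar\phi$ and $\nu^+$ respectively. So a small change of $\bar\phi,\bar\psi$, and then of $\nu^\pm$ and
$\si$, restores these conditions and $\si=0$.

By Sternberg's theorem \cite{St}, a smooth vector field is smoothly linearizable at a zero with
non-resonant eigenvalues. We take the new field as base point and use a linearizing chart. Then
\[
U=e^{-TA^u}\phi,\qquad V=e^{-TA^s}\psi,
\]
with diagonal matrices. The label O implies $\bar\phi^1=0$ on the unstable side and $\bar\psi^1=0$ on
the stable side. The label I implies $\nu^+_1=0$, respectively $\nu_1^-=0$.

\smallskip\noindent{\bf 2. The dominant side.}
Define $\kappa^u$ by the following table, and $\kappa^s$ symmetrically.
\[
\begin{array}{c|c|c}
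\text{unstable label}&\text{stable label}&\kappa^u\\ \hline
\rm R&\text{any}&\la_1\\
\rm I&\text{any}&\min(\la_2,2\la_1)\\
\rm O&\text{R or I}&\min(\la_2,\la_1+\mu_1)\\
\rm O&\rm O&\la_2
\end{array}
\]
If the stable label is R, then $\kappa^u<\mu_1=\kappa^s$. Otherwise $\kappa^u\ne\kappa^s$ by rational
independence, and we may reverse time. So we assume $\la_1<\kappa:=\kappa^u<\kappa^s$.

Put $c_1=\bar\phi^1$ for the unstable label I, and $c_1=\nu_1^+$ for the unstable label O. Put
\[
c_2=\begin{cases}\nu_2^+\bar\phi^2&\text{if }\kappa=\la_2,\\
\frac12\,\p^2_{x^1}G(0)\,(\bar\phi^1)^2&\text{if }\kappa=2\la_1,\\
\nu_1^+\,\p_{y^1}\Phi^1(0)\,\bar\psi^1&\text{if }\kappa=\la_1+\mu_1.\end{cases}
\]
The labels force none of these factors to vanish. After a further small perturbation of the data
\eqref{graph}, we have $c_1c_2\ne0$.

Let $T$ be large, $\tau=e^{-T}$ and $\ep=-(c_2/c_1)\tau^{\kappa-\la_1}$. For the unstable label I, add
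$\ep x^1$ to $G$. For the unstable label O, add $\ep$ to $\Phi^1$; this makes sense because $\phi^1$ is
one of the local coordinates of the sphere at $\bar\phi$. Solve \eqref{pass} with $T_j=T+t_j$, where
$|t_j|\le1$. Put $\xi=\max|x_j|=O(\tau^{\la_1})$ and $\zeta=\max|y_j|=O(\tau^{\mu_1})$. We claim that
\begin{equation}\label{negl}
\xi^2=O(\tau^\kappa),\qquad \zeta^2=o(\tau^\kappa),\qquad\nu^-(y_j)=o(\tau^\kappa).
\end{equation}

If the stable label is O, then $\psi_j^1=O(\xi+\zeta)$, so $\zeta=O(\tau^{\mu_1}\xi+\tau^{\mu_2})$. If the
unstable label is O, then $\phi_j^1=O(|\ep|+\xi+\zeta)$, so $\xi=O(\tau^\kappa+\tau^{\la_1}\zeta)$. In the
latter case we get $\xi=O(\tau^\kappa)$: use the previous bound and $\kappa<\mu_2$ if the stable label
is O, and $\kappa\le\la_1+\mu_1$ otherwise. If the unstable label is I, then $\kappa\le2\la_1$. This
proves the first estimate. For the stable labels R and O, the bounds above and $\kappa<\kappa^s$ give
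$\zeta=o(\tau^\kappa)$. For the stable label I, we have $\nu^-(y_j)=O(\tau^{\mu_2})$ and
$\zeta^2=O(\tau^{2\mu_1})$, and both exponents exceed $\kappa$. This proves \eqref{negl}.

\smallskip\noindent{\bf 3. Solving the equations.}
By \eqref{negl}, $G(x_j,y_{j-1})=G(x_j,0)+o(\tau^\kappa)$. Let $j<k$. Up to $o(\tau^\kappa)$, Taylor's
formula gives the following values of $G(x_j,0)$, for the unstable labels I and O respectively:
\begin{gather*}
\ep\bar\phi^1e^{-\la_1T_j}+\nu_2^+\bar\phi^2e^{-\la_2T_j}+\tfrac12\p^2_{x^1}G(0)(\bar\phi^1)^2e^{-2\la_1T_j},\\
\nu_1^+e^{-\la_1T_j}\bigl(\ep+\p_{y^1}\Phi^1(0)\bar\psi^1e^{-\mu_1T_j}\bigr)+\nu_2^+\bar\phi^2e^{-\la_2T_j}.
\end{gather*}
When both labels are O, the second line holds because $\bar\psi^1=0$ and $\phi_j^1=\ep+O(\tau^\kappa)$.
In all cases, uniformly in $(t_j)$,
\[
G(x_j,y_{j-1})-G(0,y_{k-1})=c_2\tau^\kappa\bigl(e^{-\kappa t_j}-e^{-\la_1t_j}+o(1)\bigr)\qquad(1\le j<k).
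\]
For large $T$, the $j$-th function has opposite signs on the faces $t_j=\pm1$ of the cube
$[-1,1]^{k-1}$. By the Poincar\'e-Miranda theorem, these functions have a common zero. Setting
$\si=G(0,y_{k-1})$ there solves \eqref{bif}. As $T\to\infty$, both $\ep$ and $\si$ tend to $0$. So $k$ is
a multiplicity.

Together with Proposition \ref{tame} and \ref{doubling}, this proves Theorem \ref{thmB}. The uniformity
statement holds because $k$ was allowed to vary in Proposition \ref{tame}. \qed

\section{The stratum $\S_g^{0,0}$. Proof of Theorem \ref{thmC}}

In this section all gradients are adapted. With $r_j=e^{-T_j}$, the system \eqref{pass} becomes
\begin{equation}\label{ad}
x_j=r_j\Phi(x_{j+1},y_j),\qquad y_j=r_j\Psi(x_j,y_{j-1}).
\end{equation}
We write $z_j=(x_j,y_{j-1})$.

\subsection{\sc Proof of (1).}
If $\chi(X_0)=0$, adding $\pm\ep\langle\bar\phi,x\rangle$ to $G$ gives $\chi$ either sign. The argument
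of \ref{doubling} then stays in $\F_\al$ and shows that $2\in\M_\F^\infty(X_0)$. This also applies on
$\S_g^{0,0}$.

Conversely, let $(a,b)\ne(0,0)$; by symmetry, assume $a>0$. Take a sequence as in Proposition
\ref{tame}, converging only in the $C^1$-topology. The data \eqref{graph} converge in $C^1$, so
\[
(a+o(1))r_j-(b+o(1))r_{j-1}=\si,\qquad r_0=r_k=0 .
\]
These are the equations \eqref{uw} with $w_j=(b+o(1))r_j$. As in that proof, $b\neq0$, then $b<0$ and
$r_1\sim r_{k-1}\sim\max r_j$. It follows that $b=-a$, that is, $\chi=0$.

Suppose $k\ge3$ and put $\om=r_2+r_{k-2}+|\Delta r|$. From \eqref{ad} we get
$|\Delta\phi|+|\Delta\psi|=O(\om)$. Hence $\Delta x=\Delta r\,\bar\phi+o(\om)$ and
$\Delta y=\Delta r\,\bar\psi+o(\om)$. The equations $G(z_{k-1})=G(z_1)$ and $G(z_k)=G(z_2)$ now give
\[
\Delta r=-r_{k-2}+o(\om),\qquad\Delta r=r_2+o(\om).
\]
So $\om=o(\om)$, a contradiction.

\subsection{\sc Proof of (2).}
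From now on $a=b=0$. The solution of \eqref{ad} satisfies
\begin{equation}\label{quad}
z_j=(r_j\bar\phi,r_{j-1}\bar\psi)+O(|r|^2),\qquad G(z_j)=O(|r|^2).
\end{equation}
Take $r_j=j\ep$ for $1\le j<k$. The points $z_1,\dots,z_k$ are at mutual distance at least $\ep/2$.
Subtract from $G$ disjoint bump functions of height $O(\ep^2)$ and radius $\ep/10$, so that the result
vanishes at these points. This perturbation has $C^1$ norm $O(\ep)$ and creates an orbit of class $g^k$.

\subsection{\sc Proof of (3).}
The prime $2$ has been treated, so let $k=2m+1$. We use an argument of Borsuk-Ulam type.

Read the indices in \eqref{ad} modulo $k$, and let $r$ vary in
\[
\Sigma=\Bigl\{r\in[0,\infty)^{\Z/k}\ :\ \min r_j=0,\ \sum r_j=\ep\Bigr\}.
\]
The small solution of \eqref{ad} is smooth in $r$, commutes with the cyclic shift $S$, and satisfies
\eqref{quad}. The zeroes of $r$ cut the cycle into \emph{blocks}, each of which is an independent system
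\eqref{pass}. The length of a block is its number of excursions. The space $\Sigma$ is equivariantly
homeomorphic to the unit sphere of $E=\R^{\Z/k}/\text{constants}$. So $Q=\Sigma/S$ is a lens space of
dimension $2m-1$. We also write $E$ for the associated vector bundle over $Q$.

As $k$ is odd, $S$ has no real eigenvector in $E$. By \eqref{quad}, for small $\ep$ the two sections
\[
v_1=\bigl(\langle\bar\phi,x_j\rangle\bigr)_j=r+O(\ep^2),\qquad
v_2=\bigl(\langle\bar\psi,y_{j-1}\rangle\bigr)_j=Sr+O(\ep^2)
\]
of $E$ are independent, and their angle is bounded away from $0$ and $\pi$. Let $G'$ be a smooth
function, $C^\infty$-close to $G$, with $|G'-G|\le\ep^2$. Then $(G'(z_j))_j$ defines a section of
$E'=E/\langle v_1,v_2\rangle$. Let $\mathcal Z\subset Q$ be its zero set. At a point of $\mathcal Z$ there
are numbers $c_0,c_1,c_2=O(\ep)$ such that
\begin{equation}\label{aff}
G'(x,y)=c_0+c_1\langle\bar\phi,x\rangle+c_2\langle\bar\psi,y\rangle
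\end{equation}
at all the points $z_j$. Replace the first equation of \eqref{graph} with \eqref{aff}. We obtain an
adapted gradient, $C^\infty$-close to $X_0$, for which each block is a homoclinic orbit. It remains to
find a point of $\mathcal Z$ with a single block.

\smallskip\noindent{\bf 1. For generic $G'$, only countably many points of $\mathcal Z$ have several blocks.}
Since $k$ is prime and $r\ne0$, the blocks of such a point are not all equal. Fix a pattern with
$d\ge2$ distinct blocks, and let $K$ be the sum of their $d$ lengths. The corresponding $r$ form a
manifold of dimension $K-d-1$. At a point of $\mathcal Z$, distinct blocks are distinct orbits of one
vector field, so their $K$ points $z_j$ are distinct. The values of $G'$ at distinct points can be varied
independently. By the transversality theorem, for generic $G'$ the solutions $(r,c_0,c_1,c_2)$ of the
$K$ equations \eqref{aff} with distinct points form a manifold of dimension $(K-d-1)+3-K=2-d\le0$.
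There are finitely many patterns, so the claim follows.

\smallskip\noindent{\bf 2. The set $\mathcal Z$ is uncountable.}
Give $E$ the complex structure $I$ for which $S$ has the eigenvalues $e^{2\pi\sqrt{-1}\,l/k}$,
$1\le l\le m$. The operators $(1-t)S+tI$, $0\le t\le1$, commute with $S$ and have no real eigenvalue.
Hence $E'\cong E/\mathbb Cr$. Its Euler class modulo $k$ is the Chern class
\[
e=c_{m-1}(E)=m!\,\Bigl(\sum_{l=1}^m\frac1l\Bigr)c^{m-1},
\]
where $c$ is the first Chern class of the standard line bundle over $Q$. Eisenstein's congruence states that
\[
\sum_{l=1}^m\frac1l\equiv-\frac{2^k-2}{k}\pmod k .
\]
By hypothesis this number is not zero modulo $k$. If $\upsilon$ generates $H^1(Q;\Z/k)$, then
$\upsilon\cup c^{m-1}$ generates the top cohomology of the lens space. So $\upsilon\cup e\ne0$.

Suppose the compact set $\mathcal Z$ is countable. Then it is covered by finitely many disjoint open sets
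of arbitrarily small diameter, and $\upsilon$ vanishes on their union. The class $e$ vanishes on
$Q\smallsetminus\mathcal Z$. These two open sets cover $Q$, so $\upsilon\cup e=0$, a contradiction.

Thus $\mathcal Z$ contains a point with a single block, which is an orbit of class $g^k$. Letting
$\ep\to0$ and $G'\to G$ finishes the proof. \qed

\appendix
\section{Proof of Lemma \ref{key}}\label{app}

Choose $\la<\la_1$ and $\mu<\mu_1$ so close to these numbers that $\rho<2\mu$ and
$\max(\rho,\rho')<\la+\mu$. If $F$ and $N$ are small enough, then along orbits in the chart $|y|$ decays
at rate at least $\mu$ and $|x|$ grows at rate at least $\la$. The same holds for linear equations whose
matrices differ from $-A^s$ or $A^u$ by at most the $C^1$ norm of $(F,N)$. All constants below are
uniform for $X$ near $X_0$.

\smallskip\noindent{\sc First part: reduction to $C^0$ estimates.}
The boundary value problem reads
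\[
x(t)=e^{(t-T)A^u}\phi-\int_t^Te^{(t-t')A^u}F\,dt',\qquad y(t)=e^{-tA^s}\psi+\int_0^te^{-(t-t')A^s}N\,dt'.
\]
The right-hand sides define a contraction for the supremum norm on $[0,T]$, with constants independent
of $T$. So $U$ and $V$ are smooth, and each of their derivatives in $(\phi,\psi)$ is bounded independently
of $T$. Moving the end point along the orbit gives
\[
\p_TU=-\p_\phi U\cdot\dot x,\qquad\p_TV=\dot y-\p_\phi V\cdot\dot x,
\]
where $(\dot x,\dot y)$ is the value of \eqref{ode} at $(\phi,V)$. By induction, each derivative in
$(T,\phi,\psi)$ is bounded. The same will be true of the main term of \eqref{exp}. On domains with $T$ in
a unit interval, we have the interpolation inequality
$\|R\|_{C^2}\le C\|R\|_{C^0}^{1-2/r}\|R\|_{C^r}^{2/r}$. The conditions on $\rho,\rho'$ are open and $r$ may
be taken large. So it suffices to prove \eqref{exp} in the $C^0$ norm.

\smallskip\noindent{\sc Second part: the coefficients.}
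Write $A=A^s$, and let $P$ be the spectral projection onto $E^s$. Let $(0,y_\psi(t))$ and $(x_\phi(t),0)$
be the orbits of $(0,\psi)$ and $(\phi,0)$. Let $\Xi_\phi(t)$ be the resolvent, from time $-t$ to time $0$,
of the equation $\dot w=(-A+\p_yN(x_\phi,0))w$. Define
\begin{equation}\label{hJ}
h^s(\psi)=\lim_{t\to+\infty}e^{tA}Py_\psi(t),\qquad J^s(\phi)=\lim_{t\to+\infty}\Xi_\phi(t)e^{tA}|_{E^s}.
\end{equation}
The $t$-derivatives of these two expressions are $e^{tA}PN(0,y_\psi)$ and
$\Xi_\phi(t)\,\p_yN(x_\phi(-t),0)\,e^{tA}|_{E^s}$. They are $O(e^{(\rho-2\mu)t})$ and
$O(e^{(\rho-\la-\mu)t})$ respectively. By Gronwall's lemma, so are all their derivatives in $\psi$ and
$\phi$. Hence the limits are smooth and depend continuously on $X$. Moreover
$h^s(\psi)-P\psi=O(|\psi|^2)$ and $J^s(\phi)-{\rm Id}=O(|\phi|)$, and both differences are $C^1$-small when
$N$ is $C^2$-small.

Put $z(t)=e^{-tA}h^s(\psi)=h^s(y_\psi(t))$. Then $Py_\psi-z=O(e^{-2\mu t})$. Variation of constants gives
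$(1-P)y_\psi=O(e^{-\rho t})$. Therefore
\begin{equation}\label{yz}
y_\psi(t)-z(t)=O(e^{-\rho t}).
\end{equation}
If $h^s(\psi)=0$, then $|Py_\psi|\le|(1-P)y_\psi|$ at all times. As $N$ is small and $\rho'<\mu'$, the
equation for $(1-P)y_\psi$ then gives $y_\psi=O(e^{-\rho't})$.

\smallskip\noindent{\sc Third part: the remainder.}
Let $(x,y)$ be the solution of the boundary value problem, and put $\bar x(t)=x_\phi(t-T)$. Since
$F(x,y)-F(x,0)=O(|x||y|)$, Gronwall's lemma gives $x-\bar x=O(e^{-\la(T-t)}e^{-\mu t})$. By \eqref{hJ},
the function $w=J^s(\bar x)z$ solves $\dot w=(-A+\p_yN(\bar x,0))w$. So $\tilde y=y_\psi+w-z$ satisfies
\[
\dot{\tilde y}=-A\tilde y+N(0,y_\psi)+\p_yN(\bar x,0)w .
\]
We compare this with $N(x,\tilde y)=N(0,\tilde y)+\p_yN(x,0)\tilde y+O(|x||\tilde y|^2)$. Using \eqref{yz}
and $w-z=O(|\bar x||z|)$, we find
\[
\dot{\tilde y}+A\tilde y-N(x,\tilde y)=O\bigl(e^{-\la(T-t)}e^{-\rho t}\bigr),\qquad
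\tilde y(0)-\psi=O(e^{-\la T}).
\]
Hence
\[
|y(T)-\tilde y(T)|\le Ce^{-(\la+\mu)T}+C\int_0^Te^{-(\la+\mu)(T-t)}e^{-\rho t}\,dt=O(e^{-\rho T}).
\]
By \eqref{yz}, $\tilde y(T)=J^s(\phi)z(T)+O(e^{-\rho T})$. This is the first estimate of \eqref{exp}.

If $h^s(\psi)=0$, then $\tilde y=y_\psi$ and the error in the equation is
$O(|x||y_\psi|)=O(e^{-\la(T-t)}e^{-\rho't})$. The same integral gives $y(T)=O(e^{-\rho'T})$. The statement
for $U$ follows by reversing time. \qed

\end{document}
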